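# The Homology of Abelian Covers of Taut Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trivalent graph in a homology 3-sphere, colored by $G\cong\mathbb Z_2^d$, defines a branched $G$-cover $\tilde M$ and double branched covers $M_H=\tilde M/H$. Sakuma and Litherland found families of colored graphs for which $S=\bigoplus_H H_1(M_H)$ determines $H_1(\tilde M)$. Litherland conjectured that the transfer maps $S$ onto $2^{d-1}H_1(\tilde M)$ for every taut graph. We prove this conjecture and a converse. We then show that $S$ determines $H_1(\tilde M)$ for all taut graphs if and only if $d\le 3$. In general $H_1(\tilde M)$ is determined by $S$ together with a nilpotent quotient of class $d-2$ of the group of the graph, and class $d-3$ is insufficient for every $d\ge4$. We give explicit formulas for $d=3$ and $4$, and construct taut graphs for every $d$.

**AMS Subject Classification.** Primary: 57M12. Secondary: 57M15, 57K10.

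## 1. Introduction

Fix $d\ge2$ and a multiplicative group $G\cong\mathbb Z_2^d$. We use the terminology of Litherland [3]. A *$G$-colored graph* is a finite trivalent graph $\Gamma$, possibly with circular edges (components without vertices), in which each edge $e$ has a color $g_e\in G-\{1\}$. The three colors at a vertex must have product $1$, and the colors must generate $G$. We write $b=b_1(\Gamma)$.

A tame embedding of $\Gamma$ in an integral homology 3-sphere $M$ gives a homomorphism from $\Pi=\pi_1(M-\Gamma)$ onto $G$, taking a meridian $m_e$ of $e$ to $g_e$. Let $\tilde M\to M$ be the associated branched cover.

Let $\mathcal C^\star$ be the set of subgroups of index 2 in $G$. For $H\in\mathcal C^\star$, the edges with colors outside $H$ form a link $\Gamma_H$, and $M_H=\tilde M/H$ is the double cover of $M$ branched over it. Put $S=\bigoplus_{H\in\mathcal C^\star}H_1(M_H)$. The projections $\pi_H\colon\tilde M\to M_H$ and their transfers $\pi_H^!$ give maps
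$$p\colon H_1(\tilde M)\to S,\qquad \beta\colon S\to H_1(\tilde M).$$
Set $\Lambda=\operatorname{coker}\beta$. We call $\Gamma$ *determinate* if, as $M$ and the embedding vary, the isomorphism type of $H_1(\tilde M)$ depends only on that of $S$.

Sakuma [6] showed that $H_1(\tilde M)$ and $S$ agree away from the prime 2, and obtained the first examples of determinate graphs. Formulas for the order of $H_1(\tilde M)$ are also known; see Porti [5]. Litherland [3] proved determinacy for all connected graphs when $d=2$, for certain infinite families when $d=3$ or $4$, and for one coloring of the Petersen graph when $d=5$.

All these graphs are taut, in the following sense. We say that $\Gamma$ is *taut* if, whenever cycles $z_H\in Z_1(\Gamma_H;\mathbb Z_2)$ satisfy $\sum_Hz_H=0$, each $z_H$ is either $0$ or all of $\Gamma_H$. (This form of the definition is given in the proof of [3, Lemma 4.10].) For example, $\Gamma$ is taut if every $\Gamma_H$ is connected. Taut graphs are connected, and Litherland's general result about them [3, Lemma 6.6] is that
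$$\beta\text{ is injective},\qquad 2^{d-1}\Lambda=0,\qquad \log_2|\Lambda|=2^{d-2}(b-5)+d+1.\tag{1.1}$$
He conjectured that $\beta(S)=2^{d-1}H_1(\tilde M)$ for every taut graph. He also left open the structure of $\Lambda$, and the existence of taut graphs for $d\ge6$. Our first theorem settles the conjecture.

**Theorem 7.1.** *For any embedded $G$-colored graph, the following are equivalent:*

*(a) $\Gamma$ is taut;*

*(b) $p$ is surjective;*

*(c) $\beta$ is injective and $\beta(S)=2^{d-1}H_1(\tilde M)$.*

For a taut graph we therefore have $2^{d-1}H_1(\tilde M)\cong S$ and $H_1(\tilde M)/2^{d-1}H_1(\tilde M)=\Lambda$. These two groups determine $H_1(\tilde M)$, by the structure theorem for finitely generated abelian groups [3, Proposition 1.1]. It remains to find $\Lambda$.

Let $P_1=\Pi$ and $P_{k+1}=P_k^2[\Pi,P_k]$. Two embeddings of a connected graph, possibly in different homology spheres, are *$k$-equivalent* if there is an isomorphism between their finite groups $\Pi/P_{k+1}$ taking a meridian of each edge to a meridian of the same edge. (Conjugates and inverses of meridians count as meridians.) By Alexander duality, any two embeddings are 1-equivalent.

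**Theorem 7.2.** *Let $d\ge3$ and let $\Gamma$ be connected. Then $\Lambda$ depends only on the colored graph and the $(d-2)$-equivalence class of the embedding. If $\Gamma$ is taut, these data and $S$ determine $H_1(\tilde M)$.*

Lemma 4.4 describes $\Lambda$ explicitly from these data. For $d\le4$ there are closed formulas, in terms of three invariants that we now define for a connected graph.

A *redrawing* of $\Gamma$ is a function $f$ from the vertices to $G$ such that $f(v)f(v')\in\{1,g_e\}$ for each edge $e$ with ends $v,v'$. (The name is borrowed from the parallel redrawings of rigidity theory.) The redrawings form a $\mathbb Z_2$ vector space containing the constants. Let its dimension be $d+\kappa$. We write $f(e)$ for the value at either end of $e$; it is defined modulo $g_e$.

Next, let $I$ be the augmentation ideal of $R=\mathbb Z[G]$. Since $2I\subset I^2$, the group $A_k=A_k(G)=I^k/I^{k+1}$ is a $\mathbb Z_2$ vector space for $k\geq1$. For a simplex $\sigma$ of a triangulation of $\Gamma$, let $G_\sigma$ be generated by the colors of the edges containing $\sigma$, and let $A_k^\sigma$ be the kernel of $A_k(G)\to A_k(G/G_\sigma)$. Litherland's complex $C(\Gamma|k)$ is the subcomplex $\bigoplus_\sigma A_k^\sigma\sigma$ of $C(\Gamma;A_k)$. Put
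$$V_k=\ker\bigl(H_0(\Gamma|k)\to A_k\bigr),$$
where the map adds coefficients. Multiplication by 2 on $I^k$ induces maps $t\colon V_k\to V_{k+1}$. They depend only on the colored graph. When $d=4$, let $a$ be the rank of $t^2\colon V_1\to V_3$.

The last invariant, also for $d=4$, depends on the embedding. Present $M$ by surgery on a link in $S^3-\Gamma$ whose components have linking number zero with every circuit of $\Gamma$. This is possible because the surgery matrix is unimodular, so the linking numbers can be removed by sliding edges over the link. If $M=S^3$, the link may be empty. Take a diagram, and for redrawings $f,f'$ set
$$\omega(f,f')=\sum\det\bigl(g_o,\ g_u,\ f(o)f(u),\ f'(u)\bigr)\in\mathbb Z_2 .$$
The sum is over the crossings of $\Gamma$ with itself, $o$ and $u$ are the upper and lower edges, and $\det$ is the nonzero alternating 4-linear form on $G$. Let $r$ be the rank of the bilinear form $\omega$.

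**Theorem 7.3.** *Let $\Gamma$ be taut. If $d=3$, then $\Gamma$ is determinate and*
$$\Lambda\cong\mathbb Z_4^{\,b-3-\kappa}\oplus\mathbb Z_2^{\,2\kappa}.$$
*If $d=4$, then*
$$\Lambda\cong\mathbb Z_8^{\,a}\oplus\mathbb Z_4^{\,2(b-4-\kappa-a)+r}\oplus\mathbb Z_2^{\,1+a+4\kappa-2r}.$$

The first case extends [3, Theorems 8.2 and 8.3] to all taut graphs. The Möbius ladders with $n\ge4$ rungs in [3, Theorem 8.7] are also covered; for them the second formula reads $\Lambda\cong\mathbb Z_8\oplus\mathbb Z_2^{4n-14}$.

For arbitrary $d$ there is a combinatorial sufficient condition for determinacy. The sequence $V_1\to\cdots\to V_{d-1}\to0$ is a direct sum of *strings*. A string of type $[i,j]$ has basis $x,tx,\dots,t^{j-i}x$, with $x\in V_i$.

**Theorem 7.4.** *Let $\Gamma$ be taut, and suppose that no two strings $[i,j]$ and $[i',j']$ satisfy both $i'\ge i+2$ and $j'\ge j+2$. Then $\Gamma$ is determinate, and $\Lambda$ is the direct sum of one cyclic group of order $2^{j-i+1}$ for each string $[i,j]$.*

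We show in Lemma 6.1 that taut graphs exist for every $d$. The next theorem shows that from $d=4$ on they need not be determinate, and that the number $d-2$ in Theorem 7.2 is optimal.

**Theorem 7.5.** *For every $d\ge4$ there is a $G$-colored graph with every $\Gamma_H$ connected, and two $(d-3)$-equivalent embeddings of it in $S^3$, with the following properties. For each $H$ the two knots $\Gamma_H$ are isotopic, but the two groups $H_1(\tilde M)$ are not isomorphic.*

Nor can tautness be weakened to connectedness when $d=3$.

**Theorem 7.6.** *For $d=3$ there is a connected $G$-colored graph that is not determinate.*

Together with [3, Theorem 8.1], these results give the exact range of determinacy. **All connected graphs are determinate if and only if $d=2$, and all taut graphs are determinate if and only if $d\le3$.** We do not classify the individual determinate graphs for $d\ge4$.

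We end this section with some notation. We triangulate $M$ with $\Gamma$ as a subcomplex and lift the triangulation to all covers. The integral chain complex of $X$ is $C(X)$. For a simplex $\sigma$ outside $\Gamma$ we put $G_\sigma=1$. We write $J=I+2R$, and $N_H=\sum_{h\in H}h$ for $H\le G$. The character of $G$ with kernel $H\in\mathcal C^\star$ is $\chi_H$.

## 2. Outline of the proof

Both composites of $p$ and $\beta$ are multiplication by $2^{d-1}$. Litherland's conjecture therefore follows if $p$ is onto, and this can be tested in mod 2 cohomology. In §3 we find that the test is exactly the condition of tautness.

In §4 we describe $\Lambda$ in two ways. The first uses a variant of the filtration in [3, §6], and gives the associated graded group. The second uses Fox calculus and Stallings' theorem, in the way familiar from Milnor's link invariants, and gives $\Lambda$ itself. In §5 we calculate $H_1(\tilde M;\mathbb Z_2)$ for $d=3$ and $4$. The constructions needed for the examples are in §6, and the theorems are proved in §7.

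## 3. Projection and transfer

**Lemma 3.1.** *The maps $\beta p$ and $p\beta$ are both multiplication by $2^{d-1}$.*

**Proof.** We have $\pi_H^!\pi_H=N_H$, and
$$\sum_{H\in\mathcal C^\star}N_H=2^{d-1}+(2^{d-1}-1)N_G.$$
The action of $N_G$ on $H_1(\tilde M)$ factors through $H_1(M)=0$. This gives the first claim.

For the second, $\pi_H\pi_H^!=2^{d-1}$. If $H'\ne H$, then on chains $\pi_{H'}\pi_H^!$ is $2^{d-2}$ times the projection $C(M_H)\to C(M)$ followed by the transfer to $C(M_{H'})$. It therefore vanishes on $H_1$. ∎

**Lemma 3.2.** *The map $p$ is onto if and only if $\Gamma$ is taut.*

**Proof.** By Lemma 3.1, the cokernel of $p$ is a finite 2-group. Thus $p$ is onto if and only if
$$p^*\colon\bigoplus_HH^1(M_H;\mathbb Z_2)\to H^1(\tilde M;\mathbb Z_2)$$
is injective. In the rest of the proof, coefficients are in $\mathbb Z_2$.

Linking identifies $Z_1(\Gamma)$ with $H^1(M-\Gamma)$. A meridian of the branch set in $\tilde M$ double covers a meridian of $\Gamma$. Hence the pullback of any class in $H^1(M-\Gamma)$ extends uniquely over $\tilde M$. It is zero exactly when the class factors through $G$, that is, when it belongs to $W=\{0\}\cup\{\Gamma_H:H\in\mathcal C^\star\}$. We obtain an injection $Z_1(\Gamma)/W\to H^1(\tilde M)$.

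The same construction gives injections $Z_1(\Gamma_H)/\langle\Gamma_H\rangle\to H^1(M_H)$. These are isomorphisms, because $\dim H^1(M_H)=b_0(\Gamma_H)-1$ ([6, Sublemma 15.4]; see also [2]). Thus $p^*$ is identified with the summation map
$$\bigoplus_HZ_1(\Gamma_H)/\langle\Gamma_H\rangle\to Z_1(\Gamma)/W.$$
A relation $\sum z_H=\Gamma_K$ becomes a relation with sum zero on adding $\Gamma_K$ to $z_K$. So this map is injective exactly when $\Gamma$ is taut. ∎

## 4. The group $\Lambda$

Filter $C(\tilde M)$ by the subcomplexes $C^k=I^kC(\tilde M)$, $k\ge1$. Note that $JC^k=C^{k+1}$.

**Lemma 4.1.** *We have $H_1(C^1)\cong H_1(\tilde M)$, $H_1(C^d)\cong S$ and $H_0(C^d)=0$. The inclusion $C^d\subset C^1$ induces $\beta$.*

**Proof.** The complex $C^1$ is the kernel of the surjection $C(\tilde M)\to C(M)$, and $H_1(M)=H_2(M)=0$. This gives the first isomorphism.

By [3, Lemma 3.2], an element of $I$ lies in $I^d$ if and only if its value under every character is divisible by $2^d$. Hence $I^d$ has as a basis the elements
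$$\epsilon_H=\sum_g\chi_H(g)g=(1-\tau_H)N_H,$$
where $\tau_H\in G-H$. It follows that $C^d=\bigoplus_H\epsilon_HC(\tilde M)$; the sum is direct because its terms lie in distinct eigenspaces.

The transfer $\pi_H^!$ maps $(1-\tau_H)C(M_H)$ isomorphically onto $\epsilon_HC(\tilde M)$. The former complex is the kernel of $C(M_H)\to C(M)$, so its first homology is $H_1(M_H)$ and its zeroth homology vanishes. ∎

**Lemma 4.2.** *If $\Gamma$ is taut, there is a filtration $\Lambda=\Lambda_1\supset\cdots\supset\Lambda_d=0$ with $2\Lambda_k\subset\Lambda_{k+1}$ and $\Lambda_k/\Lambda_{k+1}\cong V_k$. Under these isomorphisms, multiplication by 2 induces $t$.*

**Proof.** The lifts of a simplex $\sigma$ span a copy of $\mathbb Z[G/G_\sigma]$, which contributes $A_k(G/G_\sigma)$ to $C^k/C^{k+1}$. Since $G$ acts trivially on this quotient, we obtain an isomorphism of complexes
$$C^k/C^{k+1}\cong C(M;A_k)/C(\Gamma|k),$$
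compatible with multiplication by 2.

The map $H_0(\Gamma|k)\to A_k$ is onto because the elements $1-g_e$ generate the ideal $I$. As $H_1(M;A_k)=0$, the quotient complex has $H_1=V_k$ and $H_0=0$. Downward induction from Lemma 4.1 gives $H_0(C^k)=0$ for $k\le d$. So for $k<d$ we have exact sequences
$$H_1(C^{k+1})\to H_1(C^k)\to V_k\to0.$$
Let $\Lambda_k$ be the image of $H_1(C^k)$ in $\Lambda$. Then $\Lambda_d=0$, and there are surjections $V_k\to\Lambda_k/\Lambda_{k+1}$ under which $t$ corresponds to multiplication by 2.

For a taut graph, Litherland's dimension count [3, Lemmas 4.1 and 4.5, and the proofs of Lemmas 6.5 and 6.6] gives
$$\dim V_k=\tbinom{d-2}{k-1}(b-1)-\tbinom dk+1\qquad(1\le k\le d-1).$$
These numbers add up to the value of $\log_2|\Lambda|$ in (1.1). All the surjections are therefore isomorphisms. ∎

For the rest of this section, assume only that $\Gamma$ is connected. Choose $x_1,\dots,x_b\in\Pi$ representing a basis of $\Pi/P_2$, and let $F$ be the free group on these letters. Write $\bar\gamma$ for the image in $G$ of $\gamma\in\Pi$. A crossed homomorphism to an $R$-module $U$ is a map $c\colon\Pi\to U$ with $c(\gamma\gamma')=c(\gamma)+\bar\gamma c(\gamma')$.

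**Lemma 4.3.** *The map $F\to\Pi$ induces isomorphisms $F/P_kF\cong\Pi/P_k$ for all $k$. If $U$ is a finite $R$-module of 2-power order, there is a unique crossed homomorphism $\Pi\to U$ with any prescribed values on $x_1,\dots,x_b$.*

**Proof.** Alexander duality gives $H_2(M-\Gamma;\mathbb Z_2)=0$, and so $H_2(\Pi;\mathbb Z_2)=0$. By Stallings' theorem [7, Theorem 3.4], a homomorphism that is bijective on $H_1(\,\cdot\,;\mathbb Z_2)$ and onto on $H_2(\,\cdot\,;\mathbb Z_2)$ is bijective modulo every $P_k$. This proves the first statement.

Crossed homomorphisms correspond to lifts of $\Pi\to G$ to the finite 2-group $U\rtimes G$. Such lifts factor through $\Pi/P_k$ for large $k$, and the second statement follows. ∎

Let $\tilde x\subset\tilde M$ be the fiber over the base point, and put $Y=H_1(\tilde M,\tilde x)$. There is an exact sequence of $R$-modules
$$0\to H_1(\tilde M)\to Y\to I\to0.\tag{4.1}$$
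Lifting loops gives the universal crossed homomorphism from $\Pi$ to the relative homology of the unbranched cover. Filling in the branch set kills the lifts of the $m_e^2$. Hence $\operatorname{Hom}_R(Y,U)$ is the group of crossed homomorphisms $c\colon\Pi\to U$ such that
$$(1+g_e)\,c(m_e)=0\quad\text{for every edge }e.\tag{4.2}$$

**Lemma 4.4.** *Let $d\ge3$. For each edge choose $w_e\in F$ representing a meridian modulo $P_{d-1}$, and let $\nabla w_e\in R^b$ be its vector of Fox derivatives. Then $\Lambda$ is isomorphic to the kernel of the $R$-linear map*
$$(R/J^{d-1})^b\big/\bigl\langle(1+g_e)\nabla w_e\bigr\rangle_e\longrightarrow I/I^d$$
*that sends the $i$th basis vector to $\bar x_i-1$.*

**Proof.** For $k\ge2$, induction shows that $P_k(U\rtimes G)\subset J^{k-1}U$. Since $1+g_e\in J$, it follows that if $J^{d-1}U=0$, then the left side of (4.2) depends only on $m_e$ modulo $P_{d-1}$. By Lemma 4.3, the module on the left in the statement is therefore $Y/J^{d-1}Y$. In view of (4.1), it remains to show that
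$$H_1(\tilde M)\cap J^{d-1}Y=\beta(S).$$

A based loop in $M_H$ lifts to a path with ends in $\tilde x$, and its transfer is $N_H$ times this path. Now $N_H$ is a product of $d-1$ factors $1+h\in J$. Thus $\beta(S)\subset J^{d-1}Y$.

Conversely, a chain representing an element of $Y$ projects to a cycle in $M$, which bounds. Subtracting the boundary of a lifted 2-chain, we obtain a representative in $C^1$. Every element of $J^{d-1}Y$ is thus represented by a chain in $C^d$. If the element lies in $H_1(\tilde M)$, that chain is a cycle, and its class lies in $\beta(S)$ by Lemma 4.1. ∎

## 5. The mod 2 homology of 8- and 16-fold branched covers

**Lemma 5.1.** *Let $\Gamma$ be connected. Then $\dim H_1(\tilde M;\mathbb Z_2)$ is $b-3+\kappa$ if $d=3$, and is $2b-7+2\kappa-r$ if $d=4$.*

**Proof.** Let $\mathfrak m$ be the augmentation ideal of $\mathbb Z_2[G]$. Sending $g$ to $1+g$ identifies the exterior algebra of the vector space $G$ with $\bigoplus_k\mathfrak m^k/\mathfrak m^{k+1}$.

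Let $\mathcal Z$ be the space of crossed homomorphisms $\Pi\to\mathbb Z_2[G]$ satisfying (4.2). Then $\mathcal Z\cong\operatorname{Hom}_R(Y,\mathbb Z_2[G])\cong\operatorname{Hom}(Y,\mathbb Z_2)$. Since $I$ is free abelian, (4.1) gives
$$\dim H_1(\tilde M;\mathbb Z_2)=\dim\mathcal Z-(2^d-1).\tag{5.1}$$

A crossed homomorphism with values in $\mathfrak m^k$ has a *leading term*, which is a homomorphism $\Pi\to\bigwedge^kG$. We regard this as a *flow*: an assignment of elements $\Phi_e\in\bigwedge^kG$ to the edges, with sum zero at each vertex. By Lemma 4.3, every flow is the leading term of some crossed homomorphism with values in $\mathfrak m^k$.

Condition (4.2) forces $g_e\wedge\Phi_e=0$ for all $e$. Let $\mathcal F_k$ be the space of flows with this property. Then $\dim\mathcal Z$ is the sum over $k$ of the dimensions of the subspaces of $\mathcal F_k$ realized by elements of $\mathcal Z$.

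*The degrees $0$, $1$, $d-1$ and $d$.* Clearly $\mathcal F_0=0$. A flow in $\mathcal F_1$ has $\Phi_e\in\{0,g_e\}$, and at a vertex its values are all zero or all nonzero. So $\mathcal F_1$ has dimension 1, and it is realized by $c(\gamma)=1+\bar\gamma$. For $k\ge d-1$ every element of $\mathcal F_k$ is realized, since $\mathfrak m^{k+2}=0$. Also $\dim\mathcal F_d=b$.

The space $\mathcal F_{d-1}$ is the kernel of the map
$$\delta\colon\Phi\mapsto(g_e\wedge\Phi_e)_e$$
from the $db$-dimensional space of $\bigwedge^{d-1}G$-valued flows to $\mathbb Z_2^{3b-3}$. A vector $(s_e)$ annihilates the image of $\delta$ if and only if the $G$-valued cochain $e\mapsto g_e^{s_e}$ is a coboundary. This means that it is the coboundary of a redrawing. The annihilator therefore has dimension $\kappa$, and
$$\dim\mathcal F_{d-1}=(d-3)b+3+\kappa.$$
For $d=3$ we get $\dim\mathcal Z=1+(3+\kappa)+b$, and (5.1) gives the result.

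*The space $\mathcal F_2$ when $d=4$.* A redrawing $f$ defines an element $\Phi^f_e=g_e\wedge f(e)$ of $\mathcal F_2$. We claim that $f\mapsto\Phi^f$ is an isomorphism. Any $\Phi\in\mathcal F_2$ has the form $\Phi_e=g_e\wedge f_e$. At a vertex $v$ with edges $1,2,3$, the flow condition reads
$$g_1\wedge(f_1f_3)=g_2\wedge(f_2f_3).$$
This element is divisible by both $g_1$ and $g_2$, so it equals $\varepsilon\,g_1\wedge g_2$ for some $\varepsilon\in\mathbb Z_2$. Then $f(v)=f_3g_3^{\varepsilon}$ is the unique element congruent to $f_i$ modulo $g_i$ for all three $i$. This proves the claim.

Fix $f$, and choose a crossed homomorphism $c$ with values in $\mathfrak m^2$ and leading term $\Phi^f$. Put
$$\eta_e=(1+g_e)c(m_e)\in\mathfrak m^4\cong\mathbb Z_2.$$
Changing the choice of $c$ changes the vector $\eta$ by an arbitrary element of the image of $\delta$. So $\Phi^f$ is realized if and only if $\sum_es_e\eta_e=0$ whenever $g_e^{s_e}$ is the coboundary of a redrawing $f'$. We shall show that
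$$\sum_es_e\eta_e=\omega(f,f').\tag{5.2}$$
The realized subspace of $\mathcal F_2$ then has dimension $4+\kappa-r$. This gives
$$\dim\mathcal Z=1+(4+\kappa-r)+(b+3+\kappa)+b,$$
and (5.1) completes the proof.

*Proof of (5.2).* Let $\Pi$ act on $\mathbb Z_2[G]/\mathfrak m^4$ by the affine maps $z\mapsto\bar\gamma z+c(\gamma)$. These lie in the group $(\mathfrak m^2/\mathfrak m^4)\rtimes G$. The translations by $T=\mathfrak m^3/\mathfrak m^4=\bigwedge^3G$ are central in this group, and the quotient by $T$ is abelian.

The meridians of the surgery link are null-homologous in $M-\Gamma$, so they act by elements of $T$. Crossings under that link may therefore be ignored. The meridians of $\Gamma$ act as involutions, so orientations may also be ignored.

For each edge $e$ define the involution
$$\sigma_e(z)=g_ez+(1+g_e)(1+f(e)).$$
It does not depend on which end is used for $f(e)$. The three involutions at a vertex $v$ all fix $1+f(v)$, so their product in any order is the identity.

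The Wirtinger generator of an arc $\alpha$ of $e$ acts as $\sigma_e$ composed with a translation $\Psi_\alpha\in T$, and $\eta_e=g_e\wedge\Psi_\alpha$. The vertex relations say that the three $\Psi_\alpha$ at a vertex have sum zero. The commutator of $\sigma_o$ and $\sigma_u$ is translation by $(1+g_o)(1+g_u)(f(o)+f(u))$. Hence, when $u$ passes under $o$, its value of $\Psi$ changes by
$$g_o\wedge g_u\wedge\bigl(f(o)f(u)\bigr).$$

Write $\Psi_{e,v}$ for the value at the end $v$ of $e$. The vertex relations give
$$\sum_v\sum_{e\ni v}\Psi_{e,v}\wedge f'(v)=0.$$
An edge $e$ with ends $v,v'$ contributes
$$\Psi_{e,v}\wedge\bigl(f'(v)f'(v')\bigr)+(\Psi_{e,v}+\Psi_{e,v'})\wedge f'(v').$$
The first term is $s_e\eta_e$. The second is the sum of those terms of $\omega(f,f')$ in which $e$ is the lower edge. Summing over $e$ proves (5.2). ∎

## 6. Two constructions of colored graphs

**Lemma 6.1.** *For every $d\ge2$ there is a $G$-colored graph in which every nontrivial element of $G$ occurs as a color and every $\Gamma_H$ is connected.*

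**Proof.** Start with one circular edge of each color. It suffices to show that, if all colors occur and $\Gamma_{H_0}$ is disconnected, then we can reduce $b_0(\Gamma_{H_0})$ by one while keeping all the colors and all the other $b_0(\Gamma_H)$.

Choose disjoint oriented arcs, numbered $1,\dots,d+3$, in the interiors of edges of $\Gamma_{H_0}$. Let arc $i$ have color $a_i$, initial point $i^-$ and terminal point $i^+$. We require the following:

- arcs 1 and 2 lie on the same component of $\Gamma_{H_0}$ and have opposite orientations along it;
- arc 3 lies on another component;
- $a_4,\dots,a_{d+3}$ form a basis of $G$.

The last requirement can be met because $G-H_0$ generates $G$. Note that $H_0$ is the only member of $\mathcal C^\star$ containing no element of this basis.

We define a block $T_{ij}$ with $d+3$ inputs and $d+3$ outputs, the $k$th input and output both having color $a_k$. For $k\ne i,j$, an edge joins input $k$ to output $k$. An edge joins input $i$ to output $j$, and another joins input $j$ to output $i$. If $a_i\ne a_j$, we join the midpoints of these last two edges by a new edge of color $a_ia_j$; each of the two then changes color at its midpoint.

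For any $H$, the part of $T_{ij}$ with colors outside $H$ consists of disjoint paths from inputs to outputs. They permute the set $\{k:a_k\notin H\}$. The permutation is $(i\,j)$ if both $i$ and $j$ belong to this set, and is the identity otherwise. A word $w$ in the blocks thus gives a permutation $w_H$ for each $H$, and the reversed word $\bar w$ gives its inverse.

Define
$$w^{(3)}=T_{12}T_{23},\qquad v_i=T_{1i}T_{2i}T_{1i},\qquad w^{(i)}=v_i\,w^{(i-1)}\,\bar v_i\,\bar w^{(i-1)}\quad(4\le i\le d+3).$$
For $H_0$, each $v_i$ gives the transposition $(1\,2)$. Its commutator with a 3-cycle on $\{1,2,3\}$ is the same 3-cycle, so $w^{(d+3)}$ gives a 3-cycle. If $H\ne H_0$, then $a_i\in H$ for some $i\ge4$. In that case $v_i$ gives the identity, and so do $w^{(i)}$ and all the later words.

Replace the chosen arcs by $w^{(d+3)}$. This does not change $b_0(\Gamma_H)$ for $H\ne H_0$. In $\Gamma_{H_0}$, deleting arcs 1, 2 and 3 leaves paths joining $1^+$ to $2^+$, $1^-$ to $2^-$, and $3^+$ to $3^-$. Joining each $i^-$ to $j^+$ according to a 3-cycle $i\mapsto j$ makes these paths into a single circle. ∎

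Now let $\Gamma$ be embedded in $M$. A *band* is an embedded rectangle $D$ that meets $\Gamma$ exactly in its two ends, these lying in the interiors of edges with distinct colors $g$ and $h$. Its *core* is an arc joining the midpoints of the ends. The core lifts to $2^{d-2}$ circles in $\tilde M$, each made of four copies of the arc. The band lifts to annuli, which frame these circles.

To *attach a square* along $D$, add the two sides of $D$ to $\Gamma$ with color $gh$, and interchange the colors of the two ends. The result is again a colored graph.

**Lemma 6.2.** *Let $\Gamma'$ be obtained by attaching squares along disjoint bands, and let $\tilde M'$ be its cover.*

*(a) For each $H$, the link $\Gamma'_H$ is isotopic to $\Gamma_H$.*

*(b) Suppose that the $n$ circles in $\tilde M$ over the cores are null-homologous, and that their framed linking matrix has rank $q$ modulo 2. Then*
$$H_1(\tilde M')\cong H_1(\tilde M)\oplus\mathbb Z_4^{\,q}\oplus\mathbb Z_2^{\,2n-2q}.$$

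**Proof.** (a) If $H$ contains both or neither of $g$ and $h$, the square does not change $\Gamma_H$. Otherwise one end of $D$ is replaced by the rest of $\partial D$, and this is an isotopy across $D$.

(b) Let $B$ be a regular neighborhood of a band $D$. Its preimage in $\tilde M$ consists of solid tori. Let $\mu_i$ and $\lambda_i$ be the meridian and framing curve of one of them. In $\tilde M'$ this solid torus is replaced by a manifold that deformation retracts to a component $\tilde D$ of the preimage of $D$.

The surface $\tilde D$ is closed and consists of four copies of $D$. The arcs across $D$ from side to side lift to circles, and these fiber $\tilde D$ over a circle. It is not orientable, since an orientation would be reversed by each of $g$, $h$ and $gh$. So $\tilde D$ is a Klein bottle. Its first homology is generated by the fiber, of order 2, and a section $\nu_i$ lying over one side of $D$.

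The meridian $\mu_i$ lifts a loop encircling the band, and is homotopic to the fiber. The curve $\lambda_i$ consists of four copies of an arc parallel to a side, while $\nu_i$ consists of two copies of that side, and $\lambda_i$ double covers $\nu_i$ under the retraction. Thus the gluing adds a generator $\nu_i$ and the relations $2\mu_i=0$ and $\lambda_i=2\nu_i$.

Since the circles are null-homologous, their exterior in $\tilde M$ has first homology $H_1(\tilde M)\oplus\bigoplus_i\mathbb Z\mu_i$. In this group $\lambda_i=\sum_jL_{ij}\mu_j$, where $L$ is the linking matrix. Hence $H_1(\tilde M')$ is the direct sum of $H_1(\tilde M)$ and
$$\Bigl\langle\mu_i,\nu_i\ \Big|\ 2\mu_i=0,\ \ 2\nu_i=\sum_jL_{ij}\mu_j\Bigr\rangle\cong\mathbb Z_4^{\,q}\oplus\mathbb Z_2^{\,2n-2q}.\qquad∎$$

By part (a), attaching squares to the graph of Lemma 6.1 gives infinitely many taut graphs for each $d$.

We shall use bands of the following special kind. At a vertex $u$, take a small triangle with apex $u$ and two sides on edges of $\Gamma$, otherwise disjoint from $\Gamma$. A strip across it, joining those two sides, is a *corner band* at $u$. The triangle lifts to disjoint discs. So the circles over a corner band form a zero-framed unlink, and $G/G_u$ permutes them simply transitively.

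## 7. Proofs of theorems

**Proof of Theorem 7.1.** Conditions (a) and (b) are equivalent by Lemma 3.2. If they hold, then $\beta$ is injective by (1.1), and Lemma 3.1 gives
$$\beta(S)=\beta p\bigl(H_1(\tilde M)\bigr)=2^{d-1}H_1(\tilde M).$$
Conversely, if (c) holds, then $\beta(S)=\beta(\operatorname{im}p)$ by Lemma 3.1. Since $\beta$ is injective, $p$ is onto. ∎

**Proof of Theorem 7.2.** Let $\phi\colon\Pi/P_{d-1}\to\Pi'/P'_{d-1}$ be a $(d-2)$-equivalence. The meridians generate $\Pi/P_2$, so $\phi$ commutes with the maps to $G$. Choose $x_i'\in\Pi'$ representing $\phi(x_i)$. The same words $w_e$ then serve for both embeddings in Lemma 4.4, and so the two groups $\Lambda$ are isomorphic. The last assertion follows from Theorem 7.1. ∎

**Proof of Theorem 7.3.** By Theorem 7.1, $\Lambda/2\Lambda\cong H_1(\tilde M;\mathbb Z_2)$. So Lemma 5.1 gives the number of cyclic summands of $\Lambda$.

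If $d=3$, then $\Lambda\cong\mathbb Z_4^x\oplus\mathbb Z_2^y$ with
$$2x+y=2b-6,\qquad x+y=b-3+\kappa,$$
by (1.1) and Lemma 5.1. This gives the first formula. It does not involve the embedding, so $\Gamma$ is determinate.

If $d=4$, Lemma 4.2 identifies $4\Lambda$ with $t^2V_1$. Hence $\Lambda\cong\mathbb Z_8^a\oplus\mathbb Z_4^x\oplus\mathbb Z_2^y$ with
$$3a+2x+y=4b-15,\qquad a+x+y=2b-7+2\kappa-r.$$
Solving gives the second formula. ∎

**Proof of Theorem 7.4.** Use the filtration of Lemma 4.2, with $\Lambda_k=0$ for $k\ge d$. For each string $[i,j]$, lift its initial vector to an element $x\in\Lambda_i$. Taken over all strings, the elements $2^nx$ with $n\ge0$ and $k\le i+n\le j$ generate $\Lambda_k$.

Fix a string $[i,j]$ with lift $x$, and put $\ell=j-i+1$. Then $2^\ell x\in\Lambda_{j+2}$. So $2^\ell x$ is a sum of terms $2^nx'$, coming from strings $[i',j']$ with $j+2\le i'+n\le j'$. The hypothesis forces $i'\le i+1$, whence $n\ge\ell$. Moreover
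$$2^{n-\ell}x'\in\Lambda_{i'+n-\ell}\subset\Lambda_{i+1}.$$
Subtracting these elements from $x$ gives a lift of the same vector that is killed by $2^\ell$.

Do this for every string. The new lifts still generate $\Lambda$, so $\bigoplus\mathbb Z_{2^{j-i+1}}$ maps onto $\Lambda$. The two groups have the same order, and the map is an isomorphism. Determinacy follows from Theorem 7.1. ∎

**Proof of Theorem 7.5.** Let $h_1,\dots,h_d$ be a basis of $G$. By Lemmas 6.1 and 6.2(a), there is a colored graph $\Gamma^0\subset S^3$ in which all colors occur, every $\Gamma^0_H$ is connected, and there are vertices $u,v$ with
$$G_u=\langle h_1,h_2\rangle,\qquad G_v=\langle h_3,h_4\rangle.$$
(Such vertices can be created by attaching squares.) Let $\tilde M^0$ be its cover. Take corner bands $D_u$ and $D_v$, and attach squares along them. This gives $\Gamma$ and its first embedding. There are $2^{d-1}$ circles over the cores, with zero linking matrix. By Lemma 6.2,
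$$H_1(\tilde M)\cong H_1(\tilde M^0)\oplus\mathbb Z_2^{\,2^d}.\tag{7.1}$$

Choose a cylinder $D^2\times[0,1]$ that meets $\Gamma^0\cup D_u\cup D_v$ in a vertical strip of $D_u$, a vertical strip of $D_v$, and vertical arcs colored $h_5,\dots,h_d$. Puncture $D^2$ at all of these except the first. Let $y,y_5,\dots,y_d$ be the corresponding generators of its fundamental group, with $y$ encircling $D_v$. Put
$$w=[\,\cdots[[y,y_5],y_6],\dots,y_d],$$
with $w=y$ if $d=4$. Let $D'_u$ be obtained from $D_u$ by making its strip follow $w$ as it rises, staying parallel to itself. Attaching squares along $D'_u$ and $D_v$ gives a second embedding of the same colored graph. By Lemma 6.2(a), in both embeddings $\Gamma_H$ is isotopic to the knot $\Gamma^0_H$.

*The embeddings are $(d-3)$-equivalent.* They differ by a pure braid, which is an iterated commutator of $d-3$ pure braids. Let $F'$ be the free group on which these braids act, with lower central series $F'=\gamma_1\supset\gamma_2\supset\cdots$. Pure braids act trivially on $F'/\gamma_2$. An iterated commutator of $k$ automorphisms with this property acts trivially on $F'/\gamma_{k+1}$ [1]. Our braid therefore acts trivially on $F'/\gamma_{d-2}$.

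By van Kampen's theorem, $\Pi$ is obtained from the group of the complement outside the cylinder by identifying the two end discs through the braid action. Thus the groups $\Pi/P_{d-2}$ of the two embeddings agree, together with their meridians.

*The homology changes.* If $D_v$ is disregarded, $w$ becomes trivial, and $D'_u$ is isotopic to $D_u$ relative to $\Gamma^0$. So all the circles over the cores remain null-homologous, and the two diagonal blocks of the linking matrix remain zero.

Let $G'=\langle h_5,\dots,h_d\rangle$. The identity $[w',y_i]=w'\cdot y_iw'^{-1}y_i^{-1}$ shows inductively that $w$ is a product of $2^{d-4}$ conjugates of $y^{\pm1}$, whose conjugating elements have images running once through $G'$. In the complement of the circles over $D_v$, a lift of $w$ is therefore homologous mod 2 to the sum of the meridians of one $G'$-orbit of these circles.

Each circle over $D_u$ is changed by inserting four lifts of $w$, which form a $G_u$-orbit. Since $G=G_u\times G'\times G_v$, the group $G_uG'$ permutes the circles over $D_v$ simply transitively. Hence every circle over $D'_u$ has odd linking number with every circle over $D_v$.

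The linking matrix thus has rank 2 modulo 2. For the second embedding, Lemma 6.2 gives
$$H_1(\tilde M)\cong H_1(\tilde M^0)\oplus\mathbb Z_4^{\,2}\oplus\mathbb Z_2^{\,2^d-4}.$$
This group and (7.1) have different ranks modulo 2. ∎

**Proof of Theorem 7.6.** Begin with a planar $K_4\subset S^3$, colored by an isomorphism $H_1(S^3-K_4;\mathbb Z_2)\cong G$. Its cover is $S^3$, with $G$ acting as the diagonal subgroup of $SO(4)$, and all its cycles are unknotted. Take three parallel corner bands $D_1,D_2,D_3$ at a vertex $u$, joining edges colored $g$ and $h$. Choose $k\in G-G_u$.

The core of $D_i$ lifts to oriented circles $K_i$ and $kK_i$. Both $g$ and $h$ reverse each of these circles. The linking matrix has the form
$$\begin{pmatrix}L&L'\\L'&L\end{pmatrix},\qquad L_{ij}=\operatorname{lk}(K_i,K_j),\quad L'_{ij}=\operatorname{lk}(K_i,kK_j),$$
with $L$ and $L'$ symmetric, and initially it is zero.

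Push a finger of $D_j$, for $j=2$ or $3$, through $D_1$. This lifts to eight crossing changes. It changes either $L_{1j}$ or $L'_{1j}$ by $\pm4$, and leaves the other entries on or above the diagonal unchanged. The path of the finger decides which entry changes, and the sign can be chosen freely. We can therefore realize either of the following, with all other entries on or above the diagonal equal to zero:

(i) $L_{12}=8$;

(ii) $L_{12}=L_{13}=L'_{12}=4$ and $L'_{13}=-4$.

Now modify the graph along each band. Erase the two ends of the band, and add its two sides and an arc across it joining their midpoints. Give this arc the color $gh$, and give each half of a side the color of the edge that it continues. Cases (i) and (ii) yield two embeddings of the same connected colored graph $\Gamma$.

In a neighborhood of a band, the new graph is shaped like the letter H. Its preimage consists of solid tori whose meridians are the framing curves. So $\tilde M$ is obtained from $S^3$ by surgery on the six framed circles, as in Montesinos' construction [4].

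Two subgroups $H_\pm\in\mathcal C^\star$ contain $gh$ but not $g$. For all other $H$, the link $\Gamma_H$ is still unknotted. For $H_\pm$ it has undergone three band moves, so $M_{H_\pm}$ is obtained from $S^3$ by surgery on three circles. Under the original covering of degree 4, these have preimages $K_i\pm kK_i$. Their linking matrix is therefore $\frac12(L\pm L')$.

In both cases, each of these two matrices has a single nonzero entry above the diagonal, equal to 4. Hence $H_1(M_{H_\pm})\cong\mathbb Z\oplus\mathbb Z_4^2$, and $S$ is the same for the two embeddings.

In case (i), $H_1(\tilde M)\cong\mathbb Z^2\oplus\mathbb Z_8^4$. In case (ii), the nonzero part of the linking matrix consists of the block
$$4\begin{pmatrix}1&1&1&-1\\1&-1&1&1\end{pmatrix}$$
and its transpose. This block has elementary divisors 4 and 8, so $H_1(\tilde M)\cong\mathbb Z^2\oplus\mathbb Z_4^2\oplus\mathbb Z_8^2$. Thus $\Gamma$ is not determinate. ∎
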